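\documentclass[a4paper,UKenglish]{lipics-v2021}

\title{Polynomial delay algorithms generating all potential maximal cliques in general graphs}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Potential maximal cliques in general graphs}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Mathematics of computing~Graph algorithms}
\keywords{potential maximal cliques, polynomial delay, reverse search, treewidth}
\nolinenumbers
\hideLIPIcs

\usepackage{algorithm}
\usepackage{algpseudocode}

\newcommand{\calC}{{\mathcal{C}}}
\newcommand{\Fill}{\operatorname{Fill}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\pred}{\operatorname{pred}}
\newcommand{\ext}{\operatorname{ext}}

\begin{document}

\maketitle
\begin{abstract}
We show that the potential maximal cliques of an arbitrary graph with $n$ vertices and $m$ edges
can be generated with delay $O(n^3(n+m))$ in linear space, and with delay $O(n^2(n+m))$ if the
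generated sets may be stored. Polynomial delay was known for triconnected planar graphs. For general
connected graphs, the best previous bound we know of is $O(n^4m)$ amortized time per potential
maximal clique. Both algorithms rest on a structural theorem: each potential maximal clique created
by the insertion of a vertex can be reconstructed from a simpler one and the neighborhood of a
single vertex.
\end{abstract}

\section{Introduction}
A \emph{potential maximal clique} (PMC) of a graph $G$ is a maximal clique of at least one minimal
triangulation of $G$. We write $\Pi(G)$ for the family of PMCs, $\Delta(G)$ for the family of
minimal separators, and $n$ and $m$ for the numbers of vertices and edges. Bouchitt\'e and
Todinca~\cite{BT01} showed that, once $\Pi(G)$ is available, dynamic programming yields the treewidth
and the minimum fill-in in time $|\Pi(G)|n^{O(1)}$. Their scheme extends to a large family of
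induced subgraph problems~\cite{FTV15}. All of these algorithms begin by generating $\Pi(G)$.

The classical generation method, also due to Bouchitt\'e and Todinca~\cite{BT02}, inserts the
vertices one at a time and examines pairs of minimal separators. It takes time
$O(n^2m|\Delta(G)|^2)$, which gives a bound quadratic in the size of the output. The question of a
linear dependence appears in the problem list~\cite{open06}. Brosse, Conte, Limouzy, Punzi and
Rucci~\cite{BCLPR24} made the method run in polynomial space, in time polynomial but not linear in
$|\Pi(G)|$. Grigoriev, Kobayashi, Tamaki and van der Zanden~\cite{GKTZ25} obtained polynomial delay
for triconnected planar graphs, through a characterization of PMCs that depends on the embedding.
They left general planar graphs open and observed that their approach fails on the torus.

Two recent papers deal with general graphs. Berg\'e, Limouzy and Schivre~\cite{BLS26} achieved the
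linear dependence: they generate the PMCs of a connected graph in total time $O(n^4m|\Pi(G)|)$. They
also proved that it is NP-complete to decide whether a given vertex set lies in a PMC, which
obstructs the usual backtracking approach to polynomial delay. We rely on the account of their work
in~\cite{Kenig26}, which reports no bound on delay or space, and we have not been able to compare
their proofs with ours. Kenig~\cite{Kenig26} generates the PMCs with at most $k$ vertices with delay
$2^{O(k^3)}n^4\log n$.

In this paper, we obtain polynomial delay with no assumption on the graph. Our first algorithm has
delay $O(n^3(n+m))$ and uses $O(n)$ words of memory besides the input (Theorem~\ref{thm:space}).
Thus polynomial delay and polynomial space can be had together. Our second algorithm stores the sets
it has generated and has delay $O(n^2(n+m))$ (Theorem~\ref{thm:fast}). These results extend the main
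theorem of~\cite{GKTZ25} from triconnected planar graphs to all graphs. They also improve the total
time of~\cite{BLS26} by factors of $n$ and $n^2$, respectively, and they bound the wait for each
single output. As a consequence, the treewidth of any graph can be computed in time $O(n^4|\Pi(G)|)$.

We keep the vertex-by-vertex framework of~\cite{BT02}, but we never generate minimal separators.
When a vertex is inserted, every existing PMC extends in exactly one way, and the difficulty lies in
the PMCs that do not arise in this way. Given such a PMC $\Omega$, we shrink one component of
$G-\Omega$ to a suitable maximal subset. The maximality forces the vertices that have to leave
$\Omega$ to share a neighbor $v$, and a greedy procedure produces a simpler PMC from which $\Omega$
can be recovered, given $v$. The recovery step resembles the way Berry, Bordat and
Cogis~\cite{BBC00} pass from one minimal separator to another by adding the neighborhood of a
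vertex. The resulting tree on $\Pi(G)$ is traversed by the reverse search of Avis and
Fukuda~\cite{AF96}, with the alternating output rule of Uno~\cite{Uno03}. The only earlier result
needed to prove our two generation theorems is Lemma~\ref{lem:BT}.

\section{Preliminaries}\label{sec:prelim}
\subparagraph{Graphs.}
Graphs are finite, undirected and simple. For $U\subseteq V(G)$, we write $N(U)$ for the set of
vertices outside $U$ that have a neighbor in $U$, and $N[U]$ for $U\cup N(U)$. We abbreviate
$U\cup\{v\}$ to $U+v$, $U\setminus\{v\}$ to $U-v$, and $\{v\}$ to $v$. A vertex set is
\emph{connected} if it is non-empty and induces a connected subgraph. The family of vertex sets of
the components of $G-X$ is denoted by $\calC(X)$. A member $C$ of $\calC(X)$ is \emph{full} for $X$
if $N(C)=X$, and $X$ is a \emph{minimal separator} if it has at least two full components. A
subscript indicates the graph when necessary.

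The vertices of a graph are linearly ordered, and induced subgraphs inherit the order. All choices
in our algorithms are resolved by this order. The input is given by read-only adjacency lists, and
\emph{working space} is the number of further words of $O(\log n)$ bits that are used. (For
Theorem~\ref{thm:fast}, a word may also hold a memory address.)

\subparagraph{Linked vertices.}
Two vertices of a set $X$ are \emph{$X$-linked} if they are the ends of a path with no internal
vertex in $X$. Each vertex of $X$ is $X$-linked to itself. Distinct vertices are $X$-linked exactly
when they are adjacent or both lie in $N(C)$ for some $C\in\calC(X)$. A set $K\subseteq X$ is
\emph{$X$-linked} if every two of its vertices are. For $t\in X$, let $R_X(t)$ be the set of vertices
of $X$ that are $X$-linked to $t$. The following facts are immediate.
\begin{description}
\item[(L1)] If $u,w\in X'\subseteq X$ are $X$-linked, then they are $X'$-linked.
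\item[(L2)] If $u,w\in X-x$ are both $X$-linked to $x\in X$, then they are $(X-x)$-linked.
\item[(L3)] If $D$ is the member of $\calC(X-t)$ containing $t\in X$, then $R_X(t)=N(D)+t$.
\end{description}
By (L3), one graph search computes $R_X(t)$ in time $O(n+m)$.

\subparagraph{Potential maximal cliques.}
A \emph{minimal triangulation} of $G$ is a chordal graph obtained from $G$ by adding an
inclusion-wise minimal set of edges. The empty set is not regarded as a PMC of any graph. We work
with PMCs only through the following criterion.

\begin{lemma}[Bouchitt\'e and Todinca~\cite{BT01}]\label{lem:BT}
A non-empty vertex set $\Omega$ is a PMC if and only if $\Omega$ is $\Omega$-linked and has no full
component.
\end{lemma}

The criterion can be checked in time $O(n(n+m))$ and working space $O(n)$. The next lemma is a
variant of the representation of a PMC by one of its vertices and a connected set, which is used
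in~\cite{FKTV08,FV12}.

\begin{lemma}\label{lem:recover}
Let $\Omega$ be a PMC, $C\in\calC(\Omega)$, and $\Omega\subseteq W\subseteq\Omega\cup C$. Then
$\Omega\setminus N(C)$ is non-empty, and $R_W(t)=\Omega$ for every $t\in\Omega\setminus N(C)$.
\end{lemma}
\begin{proof}
The first claim holds because $C$ is not full. Let $D$ be the member of $\calC(\Omega-t)$ containing
$t$. It consists of $t$ and the members of $\calC(\Omega)$ adjacent to $t$, so it is disjoint from
$C$ and hence from $W-t$. By Lemma~\ref{lem:BT} and (L3), $N(D)=\Omega-t\subseteq W-t$. Therefore
$D\in\calC(W-t)$, and (L3) gives $R_W(t)=\Omega$.
\end{proof}

We construct PMCs with the following greedy procedure. Let $K\subseteq X$ be $X$-linked. Start with
$K'=K$ and $X'=X$, and consider the vertices $u\in X\setminus K$ in order. If $u$ is $X'$-linked to
every vertex of $K'$, add $u$ to $K'$; otherwise delete $u$ from $X'$. At the end $K'=X'$, and we
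call this set $\Fill(K,X)$. The procedure makes one graph search per vertex of $X\setminus K$.

\begin{lemma}\label{lem:fill}
The set $Y=\Fill(K,X)$ satisfies $K\subseteq Y\subseteq X$ and is $Y$-linked, and every full
component for $Y$ belongs to $\calC(X)$. In particular, $Y$ is a PMC if $K\neq\emptyset$ and no
$D\in\calC(X)$ satisfies $K\subseteq N(D)$.
\end{lemma}
\begin{proof}
We maintain two invariants: $K'$ is $X'$-linked, and every $D\in\calC(X')\setminus\calC(X)$ satisfies
$K'\not\subseteq N(D)$. They hold initially, and adding a vertex to $K'$ preserves them. Suppose $u$
is deleted because it is not $X'$-linked to $w\in K'$. The first invariant survives by (L1). By (L3),
the member of $\calC(X'-u)$ containing $u$ is not adjacent to $w$, and all other members belong to
$\calC(X')$. So the second invariant survives as well. At termination the invariants give the first
statement, and the second follows from Lemma~\ref{lem:BT}.
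\end{proof}

A first application is the following known fact; see~\cite{BT02,BCLPR24}.

\begin{lemma}\label{lem:extend}
Let $a\in V(G)$ and $\Omega\in\Pi(G-a)$. Exactly one of $\Omega$ and $\Omega+a$ is a PMC of $G$,
namely $\Fill_G(\Omega,\Omega+a)$.
\end{lemma}
\begin{proof}
The set $\Omega$ is $(\Omega+a)$-linked in $G$, and $\calC_G(\Omega+a)=\calC_{G-a}(\Omega)$. So
$\Fill_G(\Omega,\Omega+a)$ is a PMC by Lemma~\ref{lem:fill}. If $\Omega+a$ is a PMC, then by (L3) the
member of $\calC_G(\Omega)$ containing $a$ is full, and $\Omega$ is not a PMC of $G$.
\end{proof}

\section{Predecessors of PMCs in general graphs}\label{sec:pred}
Throughout this section, we fix a graph $G$ and a vertex $a$ of $G$. A PMC $\Omega$ of $G$ is
\emph{old} if $\Omega-a\in\Pi(G-a)$, and \emph{new} otherwise. Lemma~\ref{lem:extend} accounts for
the old ones. Our goal is to derive each new one from something simpler. We start from a case
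distinction that goes back to~\cite{BT02}.

\begin{proposition}\label{prop:new}
Let $\Omega$ be a new PMC.
\begin{enumerate}
\item If $a\in\Omega$, then either $\Omega=\{a\}$ and $a$ is isolated, or $\Omega-a=N(C)$ for some
$C\in\calC(\Omega)$.
\item If $a\notin\Omega$, then $\Omega$ is not $(\Omega+a)$-linked.
\end{enumerate}
\end{proposition}
\begin{proof}
If $\Omega=\{a\}$, then $a$ is isolated, since a neighbor of $a$ would lie in a full component.
Suppose $a\in\Omega\neq\{a\}$. In $G-a$, the set $\Omega-a$ is $(\Omega-a)$-linked but is not a PMC.
So some $C\in\calC_{G-a}(\Omega-a)=\calC_G(\Omega)$ satisfies $\Omega-a\subseteq N_G(C)$. Equality
holds because $C$ is not full for $\Omega$.

Suppose $a\notin\Omega$. Each member of $\calC_{G-a}(\Omega)$ lies within a member of
$\calC_G(\Omega)$, so none is full. Hence $\Omega$ fails to be $\Omega$-linked in $G-a$, which is the
claim.
\end{proof}

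\begin{definition}\label{def:rank}
The empty set and the old PMCs have \emph{rank} $0$. The rank of a new PMC $\Omega$ is
\[
\rank(\Omega)=
\begin{cases}
1 & \text{if } \Omega=\{a\},\\
\min\{|C| : C\in\calC(\Omega),\ N(C)=\Omega-a\} & \text{if } a\in\Omega\neq\{a\},\\
n+|C| & \text{if } a\in C\in\calC(\Omega).
\end{cases}
\]
\end{definition}

\begin{definition}\label{def:pred}
Let $P\subseteq V(G)$ and $v\in V(G)$, and put $W=P\cup N[v]$. Let $Q_P$ be the member of $\calC(P)$
containing $a$, or the empty set if $a\in P$. We define
\[
\varphi_1(P,v)=R_{W+a}(a)\qquad\text{and}\qquad \varphi_2(P,v)=R_W(t),
\]
where $t$ is the first vertex of $P\setminus N[Q_P+v]$ that minimizes $|R_W(t)|$ over this set. If
$P\setminus N[Q_P+v]$ is empty, we put $\varphi_2(P,v)=\emptyset$.

A \emph{predecessor} of a new PMC $\Omega$ is a triple $(P,v,j)$, with $P\in\Pi(G)\cup\{\emptyset\}$,
$v\in V(G)$ and $j\in\{1,2\}$, such that $\rank(P)<\rank(\Omega)$ and $\varphi_j(P,v)=\Omega$.
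\end{definition}

We show that predecessors always exist, taking the two cases of Proposition~\ref{prop:new} in turn.

\begin{lemma}\label{lem:in}
Every new PMC $\Omega$ with $a\in\Omega$ has a predecessor $(P,v,1)$.
\end{lemma}
\begin{proof}
If $\Omega=\{a\}$, then $(\emptyset,a,1)$ is a predecessor. Otherwise, put $S=\Omega-a$ and let $C$ be
a smallest member of $\calC(\Omega)$ with $N(C)=S$, so that $\rank(\Omega)=|C|$. It suffices to find
$v\in C$ and $P\in\Pi(G)\cup\{\emptyset\}$ with $\rank(P)<|C|$ such that
\begin{equation}\label{eq:in}
S\setminus N(v)\subseteq P\subseteq\Omega\cup C.
\end{equation}
Indeed, $P\cup N[v]\cup\{a\}$ then lies between $\Omega$ and $\Omega\cup C$, and
Lemma~\ref{lem:recover} with $t=a$ gives $\varphi_1(P,v)=\Omega$.

Let $b$ be the first vertex of $C$. If $S\subseteq N(b)$, take $P=\emptyset$ and $v=b$. Otherwise,
let $Q$ be an inclusion-wise maximal connected subset of $C$ such that $b\in Q$ and
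$S\not\subseteq N(Q)$. Put $Z=N(Q)\cap C$ and $U=S\setminus N(Q)$. Then $U\neq\emptyset$, and
$Z\neq\emptyset$ since $Q\neq C$. By the maximality of $Q$, every vertex of $Z$ is adjacent to every
vertex of $U$. Choose $v\in Z$ and put
\[
S'=N(Q)=(S\setminus U)\cup Z.
\]
Every set $P$ with $S'\subseteq P\subseteq\Omega\cup C$ satisfies \eqref{eq:in}.

We claim that $X=S'+a$ is $X$-linked. The vertices of $S'$ are linked through $Q\in\calC(X)$. For each
$s\in S$, there is a path from $a$ to $s$ with no internal vertex in $\Omega$. This path avoids $C$,
because $a\notin N(C)$, so it has no internal vertex in $X$. This links $a$ to every vertex of
$S\setminus U$. To link $a$ to $z\in Z$, take such a path to a vertex $s\in U$ and append the edge
$\{s,z\}$. The claim follows.

If $X$ has no full component, then $P=X$ is a PMC. As $N(Q)=P-a$, its rank is at most $|Q|<|C|$, and
we are done.

Suppose $X$ has a full component $F$. We have $F\neq Q$, since $a\notin N(Q)$. Put $G'=G-a$ and
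$X'=S'\cup Q$, so that $\calC_{G'}(X')=\calC_G(X)\setminus\{Q\}$. The set $S'$ is $X'$-linked in $G'$
through $F$, so $Y=\Fill_{G'}(S',X')$ is defined. If $Y=S'$, then $Q$ is a full component for $Y$ in
$G'$ that does not belong to $\calC_{G'}(X')$, contrary to Lemma~\ref{lem:fill}. Hence $Y$ meets $Q$.
No member of $\calC_{G'}(X')$ has a neighbor in $Q$, so none is full for $Y$. By
Lemmas~\ref{lem:fill} and~\ref{lem:BT}, $Y\in\Pi(G')$. Let $P$ be the one of $Y$ and $Y+a$ that is a
PMC of $G$ (Lemma~\ref{lem:extend}). It is old, so it has rank $0$, and
$S'\subseteq P\subseteq\Omega\cup C$.
\end{proof}

Now let $\Omega$ be a new PMC with $a\notin\Omega$, and let $C$ be the member of $\calC(\Omega)$
containing $a$. A subset $Q$ of $C$ is \emph{rooted} if it is empty, or if it is connected and
contains $a$. Its \emph{frontier} is $Z(Q)=N(Q)\cap C$ if $Q\neq\emptyset$, and $Z(\emptyset)=\{a\}$.
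A rooted set $Q$ is \emph{cutting} if $\Omega$ is not $(\Omega\cup Z(Q))$-linked. The empty set is
cutting by Proposition~\ref{prop:new}, while $C$ is not, since $Z(C)=\emptyset$.

Fix a cutting set $Q$ of maximum cardinality, and put
\[
Z=Z(Q)\qquad\text{and}\qquad X=\Omega\cup Z.
\]
As $Q\neq C$ and $C$ is connected, $Z$ is non-empty. If $Q$ is non-empty, then $Q\in\calC(X)$. Call a
pair of vertices of $\Omega$ \emph{broken} if they are not $X$-linked; there is at least one such
pair. Let $U$ be the set of vertices of $\Omega\setminus N(Q)$ that belong to some broken pair.

\begin{lemma}\label{lem:cutting}
The following statements hold for every $v\in Z$.
\begin{enumerate}
\item Every broken pair meets $U$.
\item Every $s\in\Omega\setminus N[Q+v]$ is $(\Omega\cup N[Q+v])$-linked to every vertex of $\Omega$.
\item $U\subseteq N(v)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Two vertices of $\Omega\cap N(Q)$ are $X$-linked through $Q$, which proves part~1.

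The set $Q'=Q+v$ is rooted and larger than $Q$, so it is not cutting. Thus $\Omega$ is $X'$-linked,
where $X'=\Omega\cup Z(Q')=\Omega\cup N(Q')$. Note that $Q'\in\calC(X')$. Let
$s\in\Omega\setminus N[Q']$ and $w\in\Omega$, and take a path from $s$ to $w$ with no internal vertex
in $X'$. Its internal vertices, if any, lie in a single member of $\calC(X')$ adjacent to $s$, and
this member is not $Q'$. So they avoid $X'\cup Q'=\Omega\cup N[Q']$. This proves part~2.

We have $Z\subseteq N[Q']$, also when $Q=\emptyset$ and $v=a$. By part~2 and (L1), no vertex of
$\Omega\setminus N[Q']$ belongs to a broken pair. Hence $U\subseteq N(Q')$. As $U$ is disjoint from
$N(Q)$, part~3 follows.
\end{proof}

The next lemma exchanges a part of $U$ for $Z$. It may help to keep a small example in mind. Let $G$
be the cycle $1,2,\ldots,6$, with $a=6$ and $\Omega=\{2,3,4\}$. We may take $Q=\{1,6\}$, and then
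$Z=\{5\}$, the only broken pair is $\{2,4\}$, and $U=\{4\}$. The construction below gives
$P=\{2,3,5\}$, and $\varphi_2(P,5)=R_{\{2,\ldots,6\}}(3)=\Omega$.

\begin{lemma}\label{lem:out}
Every new PMC $\Omega$ with $a\notin\Omega$ has a predecessor $(P,v,2)$ such that $v\in C$ and
$\Omega\subseteq P\cup N[v]\subseteq\Omega\cup C$, where $C$ is the member of $\calC(\Omega)$
containing $a$.
\end{lemma}
\begin{proof}
We keep the notation introduced above. By part~1 of Lemma~\ref{lem:cutting}, there is a broken pair
$\{x,y\}$ with $x\in U$. Choose it with $y\notin U$ if this is possible, and put
\[
K=(\Omega\setminus U)\cup Z\cup\{y\}\ \subseteq\ X-x.
\]
By part~3, every vertex of $U$ is adjacent to every vertex of $Z$. In particular, $U\subseteq N(C)$.

We first check that $K$ is $(X-x)$-linked, using (L1) throughout.
\begin{itemize}
\item Two vertices of $\Omega\setminus U$ are $X$-linked, since every broken pair meets $U$.
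\item Two vertices of $Z$ have the common neighbor $x$.
\item Let $z\in Z$ and $w\in\Omega\setminus U$. If $w\in N(Q)$, then $Q\neq\emptyset$, and $z$ and $w$
are linked through $Q$. Otherwise $w$ belongs to no broken pair. Then $w$ and $z$ are both $X$-linked
to $x$, and (L2) applies.
\item It remains to consider $y$ when $y\in U$. It is adjacent to all of $Z$. By the choice of
$\{x,y\}$, every broken pair is then contained in $U$, so $y$ is $X$-linked to all of
$\Omega\setminus U$.
\end{itemize}

Next we check that no $D\in\calC(X-x)$ satisfies $K\subseteq N(D)$. If $x\in D$, then $y\notin N(D)$
by (L3), since $\{x,y\}$ is broken. Otherwise $D\in\calC(X)$, so $D$ lies within a member of
$\calC(\Omega)$. If this member is not $C$, then $D$ has no neighbor in the non-empty set $Z$. If it
is $C$, then $D$ has no neighbor in $\Omega\setminus N(C)$, which is a non-empty subset of
$\Omega\setminus U$.

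By Lemma~\ref{lem:fill}, $P=\Fill(K,X-x)$ is a PMC, and
\begin{equation}\label{eq:out}
(\Omega\setminus U)\cup Z\subseteq P\subseteq\Omega\cup Z.
\end{equation}
If $Q=\emptyset$, then $a\in P$ and $\rank(P)\leq n$. Otherwise, \eqref{eq:out} shows that $P$
contains $N(Q)$ and avoids $Q$. So $Q$ is the member of $\calC(P)$ containing $a$, and
$\rank(P)\leq n+|Q|$. In both cases, $Q_P=Q$ and $\rank(P)<n+|C|=\rank(\Omega)$.

Finally, choose $v\in Z$ and put $W=P\cup N[v]$. From \eqref{eq:out}, $U\subseteq N(v)$ and
$Z\subseteq N[Q+v]$, we obtain
\[
\Omega\subseteq W\subseteq\Omega\cup N[Q+v]\subseteq\Omega\cup C
\qquad\text{and}\qquad
P\setminus N[Q+v]=\Omega\setminus N[Q+v].
\]
By part~2 of Lemma~\ref{lem:cutting} and (L1), every $t\in P\setminus N[Q+v]$ satisfies
$R_W(t)\supseteq\Omega$. By Lemma~\ref{lem:recover}, equality holds for the vertices $t$ of
$\Omega\setminus N(C)$, and these form a non-empty subset of $P\setminus N[Q+v]$. Hence the smallest
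of the sets $R_W(t)$ is $\Omega$, that is, $\varphi_2(P,v)=\Omega$.
\end{proof}

We summarize this section as follows.

\begin{theorem}\label{thm:pred}
Every new PMC $\Omega$ has a predecessor. A deterministic algorithm computes a predecessor
$\pred(\Omega)$, of the form given in Lemma~\ref{lem:in} or Lemma~\ref{lem:out}, in time $O(n(n+m))$
and working space $O(n)$.
\end{theorem}
\begin{proof}
We follow the two constructions. Once $Q$ is known, each of them takes $O(n)$ graph searches and
stores $O(1)$ vertex sets. It remains to find $Q$ within the same bounds.

In Lemma~\ref{lem:in}, start from $Q=\{b\}$ and repeatedly add a vertex $z\in N(Q)\cap C$ with
$S\not\subseteq N(Q+z)$. A vertex that has been rejected remains unacceptable as $Q$ grows, so at most
$n$ tests are needed.

For Lemma~\ref{lem:out}, associate a rooted set $Q^u$ with each $u\in\Omega$: it is empty if
$a\in N(u)$, and otherwise it is the component of $G[C\setminus N(u)]$ containing $a$. Call $u$
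\emph{eligible} if it is not $(\Omega\cup Z(Q^u))$-linked to all of $\Omega$. Two searches decide
this, and $Q^u$ is cutting whenever $u$ is eligible. Conversely, let $Q$ be any cutting set of maximum
cardinality, and let $u$ belong to the corresponding non-empty set $U$. Then $u$ has no neighbor in
$Q$ and, by Lemma~\ref{lem:cutting}, is adjacent to all of $Z(Q)$. So $Q^u=Q$ and $u$ is eligible.
Therefore a largest set $Q^u$ with $u$ eligible is a cutting set of maximum cardinality.
\end{proof}

\section{Polynomial delay generation of PMCs of a general graph}\label{sec:gen}
An algorithm generates a family with \emph{delay} $d$ if it outputs every member once and nothing
else, and never runs for more than time $d$ without producing an output or halting.

Let $a_1,\ldots,a_n$ be the vertices of $G$ in order, where $n\geq1$. Put $V_i=\{a_1,\ldots,a_i\}$ and
$G_i=G[V_i]$. In $G_i$, the notions of Section~\ref{sec:pred} are always taken with $a=a_i$, and we
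write $\pred_i$ for the function of Theorem~\ref{thm:pred}.

For $Y\in\Pi(G_i)$, let $\ext_i(Y)$ be the PMC of $G$ obtained by applying Lemma~\ref{lem:extend} to
$a_{i+1},\ldots,a_n$ in turn. The \emph{level} $\lambda(\Omega)$ of $\Omega\in\Pi(G)$ is the least
$i\geq1$ such that $\Omega\cap V_h\in\Pi(G_h)$ for all $h$ with $i\leq h\leq n$. We also put
$\ext_i(\emptyset)=\emptyset$ and $\lambda(\emptyset)=1$. In working space $O(n)$, we can evaluate
$\ext_i$ in time $O(n(n+m))$ and $\lambda$ in time $O(n^2(n+m))$.

\begin{proposition}\label{prop:level}
Let $Y\in\Pi(G_i)$. Then $\ext_i(Y)$ is the unique $\Omega\in\Pi(G)$ with $\lambda(\Omega)\leq i$ and
$\Omega\cap V_i=Y$. Its level equals $i$ if and only if $Y$ is new in $G_i$.
\end{proposition}
\begin{proof}
The two conditions say that the sets $\Omega\cap V_h$, for $h=i,\ldots,n$, form a sequence of PMCs of
the graphs $G_h$ that starts with $Y$. By Lemma~\ref{lem:extend}, there is exactly one such sequence.
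The last statement holds because $\Omega\cap V_{i-1}=Y-a_i$.
\end{proof}

A \emph{label} is a triple $(v,i,j)$ with $1\leq i\leq n$, $v\in V_i$ and $j\in\{1,2\}$. There are
$n(n+1)$ labels, and we order them lexicographically. Let $\Omega\in\Pi(G)$ and $i=\lambda(\Omega)$.
By Proposition~\ref{prop:level}, $\Omega\cap V_i$ is new in $G_i$. Writing
$\pred_i(\Omega\cap V_i)=(P,v,j)$, we define the \emph{parent} of $\Omega$ to be $\ext_i(P)$ and the
\emph{label of} $\Omega$ to be $(v,i,j)$.

\begin{lemma}\label{lem:tree}
The parent relation defines a tree on $\Pi(G)\cup\{\emptyset\}$ with root $\emptyset$ and depth
$O(n^2)$.
\end{lemma}
\begin{proof}
Use the notation above and suppose $P\neq\emptyset$. If $P$ is old in $G_i$, then the parent has level
less than $i$. If $P$ is new, then the parent has level $i$, and its intersection $P$ with $V_i$ has
smaller rank in $G_i$ than $\Omega\cap V_i$. So the pair formed by level and rank decreases
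lexicographically from each PMC to its parent, until $\emptyset$ is reached. Levels are at most $n$
and ranks at most $2n$.
\end{proof}

Let $\Psi$ be a node of this tree. A label $(v,i,j)$ is \emph{available} at $\Psi$ if
$i\geq\lambda(\Psi)$. Its \emph{candidate} is then the set $Y=\varphi_j(P,v)$, evaluated in $G_i$, where
$P=\Psi\cap V_i$. An available label is \emph{canonical} at $\Psi$ if $Y$ is a new PMC of $G_i$ and
$\pred_i(Y)=(P,v,j)$.

\begin{lemma}\label{lem:children}
A set $\Omega\in\Pi(G)$ has parent $\Psi$ and label $(v,i,j)$ if and only if this label is canonical
at $\Psi$ and its candidate $Y$ satisfies $\ext_i(Y)=\Omega$.
\end{lemma}
\begin{proof}
Suppose $\Omega$ has parent $\Psi$ and label $(v,i,j)$. Then $\pred_i(\Omega\cap V_i)=(P,v,j)$ for a set
$P$ with $\Psi=\ext_i(P)$. By Proposition~\ref{prop:level}, or trivially if $P=\emptyset$, we have
$\lambda(\Psi)\leq i$ and $\Psi\cap V_i=P$. So the label is available, its candidate is
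$\varphi_j(P,v)=\Omega\cap V_i$, and it is canonical. Also $\ext_i(\Omega\cap V_i)=\Omega$.

Conversely, suppose the label is canonical and $\Omega=\ext_i(Y)$. By Proposition~\ref{prop:level},
$\Omega$ has level $i$ and $\Omega\cap V_i=Y$. So its label is $(v,i,j)$ and its parent is
$\ext_i(\Psi\cap V_i)$. This set equals $\Psi$, because $\lambda(\Psi)\leq i$.
\end{proof}

Algorithm~\ref{alg:gen} traverses the tree without a stack. In it, $\bot$ denotes a symbol that
precedes all labels.

\begin{algorithm}[t]
\caption{Generation of $\Pi(G)$}\label{alg:gen}
\begin{algorithmic}[1]
\State $\Psi\gets\emptyset$;\quad $d\gets0$;\quad $\ell\gets\bot$
\Loop
  \State Compute $\lambda(\Psi)$ and look for the first label after $\ell$ that is canonical at $\Psi$
    \label{line:scan}
  \If{such a label $(v,i,j)$ exists, with candidate $Y$}
    \State $\Psi\gets\ext_i(Y)$;\quad $d\gets d+1$;\quad $\ell\gets\bot$ \Comment{enter a child}
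    \State \textbf{if} $d$ is even \textbf{then} output $\Psi$
  \ElsIf{$\Psi\neq\emptyset$}
    \State \textbf{if} $d$ is odd \textbf{then} output $\Psi$
    \State $(\Psi,\ell)\gets(\text{parent of }\Psi,\ \text{label of }\Psi)$;\quad $d\gets d-1$
      \Comment{leave the node} \label{line:up}
  \Else
    \State \textbf{halt}
  \EndIf
\EndLoop
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:space}
For every graph $G$, the family $\Pi(G)$ can be generated with delay $O(n^3(n+m))$ in working space
$O(n)$.
\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:tree} and~\ref{lem:children}, Algorithm~\ref{alg:gen} performs a depth-first
traversal of the tree, and $d$ is the depth of $\Psi$. Each node other than the root is entered once
and left once. It is output on entering if its depth is even, and on leaving if its depth is odd. So
every PMC is output exactly once.

Consider an iteration that neither outputs nor halts. It either enters a node of odd depth or leaves
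a node of even depth. In both cases, it ends at a node of odd depth. The next iteration enters a child
of this node or leaves this node, and either action produces an output. Hence the delay is at most the
time of two iterations.

One iteration examines $O(n^2)$ labels. For each of them, computing the candidate, testing whether it
is a new PMC, and evaluating $\pred_i$ take time $O(n(n+m))$, by Theorem~\ref{thm:pred}. The rest of
the iteration takes time $O(n^2(n+m))$. At any moment, we store $O(1)$ vertex sets and counters, and
the data of one graph search.
\end{proof}

We now save another factor of $n$ by remembering the PMCs already found. This makes it unnecessary to
evaluate $\pred_i$. We still have to compute and verify the candidates, and we do so in linear time
per label by sharing graph searches between the levels.

Let $(v,i,j)$ be available at $\Psi$, with candidate $Y$. Work in $G_i$, and put $a=a_i$ and
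$W=(\Psi\cap V_i)\cup N[v]$. We say that the label is \emph{certified} at $\Psi$ if $Y$ is non-empty,
has no full component, and satisfies the following condition.
\begin{itemize}
\item For $j=1$: either $Y=\{a\}$, or $Y-a=N(C)$ for some $C\in\calC(Y)$.
\item For $j=2$: the vertex $v$ lies in a member $C$ of $\calC(Y)$ such that $W\subseteq Y\cup C$ and
$|R_W(t)|=|Y|$ for every $t\in Y\setminus N(C)$.
\end{itemize}

\begin{lemma}\label{lem:certified}
The candidate of a certified label $(v,i,j)$ is a PMC of $G_i$. Every canonical label is certified.
\end{lemma}
\begin{proof}
For the first statement, we have to show that $Y$ is $Y$-linked. If $j=1$, then $a$ is $Y$-linked to
all of $Y$ by the definition of $\varphi_1$ and (L1), and any two other vertices are linked through
$C$. Let $j=2$, so that $Y\subseteq W$. Two vertices of $N(C)$ are linked through $C$. Consider
$t\in Y\setminus N(C)$. Every path from $t$ to $C$ has an internal vertex in $Y$, and
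$W\setminus Y\subseteq C$, so $R_W(t)\subseteq Y$. The two sets have the same size and hence are equal.
By (L1), $t$ is $Y$-linked to all of $Y$.

The candidate $Y$ of a canonical label is a new PMC. If $j=1$, then $a\in Y$ and the required condition
is part~1 of Proposition~\ref{prop:new}. If $j=2$, it follows from Lemmas~\ref{lem:out}
and~\ref{lem:recover}.
\end{proof}

\begin{lemma}\label{lem:batch}
Given a node $\Psi$, all labels certified at $\Psi$ can be listed in order, with their candidates, in
time $O(n^2(n+m))$ and working space $O(n^2)$.
\end{lemma}
\begin{proof}
Compute $\lambda(\Psi)$. Fix $v$ and put $W^*=\Psi\cup N_G[v]$. For each $i$ with $v\in V_i$, the set $W$
associated with the label $(v,i,2)$ is $W_i=W^*\cap V_i$. We tabulate the numbers $|R_{W_i}(t)|$, taken
in $G_i$, for all $t\in W^*$ and all $i$ with $t\in V_i$.

For a fixed $t$, this takes time $O(n+m)$ in total over all $i$. We maintain the component $D$ of
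$G_i-(W_i-t)$ that contains $t$, and we mark and count the vertices of $N_{G_i}(D)$; by (L3), this
count is $|R_{W_i}(t)|-1$. At the first level that contains $t$, we find $D$ by a graph search. When a
further vertex $a_i$ arrives, we scan its adjacency list. If it has no neighbor in $D$, nothing
changes. Otherwise, we mark it if $a_i\in W^*$, and we resume the search from it inside $G_i$ if
$a_i\notin W^*$. Each adjacency list is scanned at most twice, once when its vertex arrives and once
when that vertex joins $D$. So the table for $v$ is built in time $O(n(n+m))$.

Given the table, the vertex $t$ in the definition of $\varphi_2$ is found by one search for $Q_P$
followed by $O(n)$ lookups. One more search gives the candidate. The candidate for $j=1$ takes a single
search. The members of $\calC(Y)$ and their neighborhoods are found in time $O(n+m)$, after which the
certification conditions are checked in time $O(n+m)$ using the table. Thus the $O(n)$ labels that begin
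with $v$ take time $O(n(n+m))$ in all. We sum over $v$, reusing the space of the table.
\end{proof}

\begin{theorem}\label{thm:fast}
For every graph $G$, the family $\Pi(G)$ can be generated with delay $O(n^2(n+m))$ in working space
$O(n|\Pi(G)|+n^2)$.
\end{theorem}
\begin{proof}
Define a directed graph on $\Pi(G)\cup\{\emptyset\}$ with an arc from $\Psi$ to $\ext_i(Y)$ for each label
$(v,i,j)$ that is certified at $\Psi$ and has candidate $Y$. By Lemmas~\ref{lem:children}
and~\ref{lem:certified}, these arcs are well defined and include an arc from every node of the tree to
each of its children. So every PMC is reachable from $\emptyset$. We perform a depth-first search of this
directed graph.

The visited PMCs are kept in a binary trie of their characteristic vectors. When $\Omega$ is first
visited, we compute $\lambda(\Omega)$, insert $\Omega$, and mark its prefixes of length
$\lambda(\Omega),\ldots,n$. For $Y\in\Pi(G_i)$, Proposition~\ref{prop:level} shows that $\ext_i(Y)$ has been
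visited if and only if the length-$i$ vector of $Y$ is marked. This can be checked in time $O(n)$,
without evaluating $\ext_i(Y)$.

We now make two changes to Algorithm~\ref{alg:gen}. In Line~\ref{line:scan}, we look for the first
certified label after $\ell$ whose candidate is not marked. In Line~\ref{line:up}, we take the previous
node, and the label by which we moved on from it, from a stack. The algorithm then traverses a depth-first search tree of
the directed graph. As in the proof of Theorem~\ref{thm:space}, it outputs every PMC once, and its delay
is at most the time of two iterations. An iteration consists of one application of
Lemma~\ref{lem:batch}, $O(n^2)$ lookups in the trie, and $O(1)$ evaluations of $\ext_i$ and $\lambda$.
This takes time $O(n^2(n+m))$. The trie and the stack occupy $O(n|\Pi(G)|)$ words.
\end{proof}

\section{Computing the treewidth}
We combine Theorem~\ref{thm:fast} with the following known facts. The first is the analysis of the
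Bouchitt\'e--Todinca dynamic program due to Fomin, Kratsch, Todinca and Villanger, in the form stated
in~\cite{FV12}.

\begin{theorem}\label{thm:known}
The following statements hold for every connected graph $G$.
\begin{enumerate}
\item Given $\Pi(G)$ and $\Delta(G)$, the treewidth of $G$ can be computed in time
$O(n^3(|\Pi(G)|+|\Delta(G)|))$~\cite{FKTV08,FV12}.
\item The family $\Delta(G)$ can be computed in time $O(n^3(|\Delta(G)|+1))$~\cite{BBC00}.
\item $|\Delta(G)|\leq n|\Pi(G)|$~\cite{BT02}.
\end{enumerate}
\end{theorem}

\begin{corollary}
The treewidth of a connected graph $G$ with $n\geq2$ can be computed in time
$O(n^2m|\Pi(G)|+n^3|\Delta(G)|)$. The treewidth of an arbitrary graph $G$ can be computed in time
$O(n^4|\Pi(G)|)$.
\end{corollary}
\begin{proof}
For a connected graph with $n\geq2$ we have $n=O(m)$, so the first bound follows from
Theorem~\ref{thm:fast} and parts~1 and~2 of Theorem~\ref{thm:known}. By part~3, this bound is
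$O(n^4|\Pi(G)|)$. For an arbitrary graph, we treat the components separately. The treewidth is the
maximum over the components and, by Lemma~\ref{lem:BT}, $\Pi(G)$ is the disjoint union of their families
of PMCs.
\end{proof}

\section{Future work}
We do not know whether the delay of Theorem~\ref{thm:fast} can be achieved in polynomial space. With our
tree, it would be enough to recognize the canonical labels in linear time each, on average over the
labels of a node.

One natural strengthening is impossible unless $\mathrm{P}=\mathrm{NP}$, namely polynomial delay
generation in decreasing lexicographic order of characteristic vectors, for a prescribed order of the
vertices. If a set $I$ is placed at the start of the order, then the first output contains $I$ exactly
when some PMC does, and deciding this is NP-complete~\cite{BLS26}.

Finally, the parent of a PMC may have more vertices than the PMC itself. Our algorithms therefore do not
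directly restrict to PMCs with at most $k$ vertices. It would be interesting to know whether a different
choice of predecessors can lower the factor $2^{O(k^3)}$ in Kenig's bound~\cite{Kenig26} to $2^{O(k)}$.

\begin{thebibliography}{10}

\bibitem{AF96}
David Avis and Komei Fukuda.
\newblock Reverse search for enumeration.
\newblock {\em Discret. Appl. Math.}, 65(1--3):21--46, 1996.

\bibitem{BLS26}
Berg\'e, Limouzy, and Schivre.
\newblock Work on output-linear enumeration of potential maximal cliques, 2026.
\newblock Results quoted as reported in~\cite[Section~1]{Kenig26}.

\bibitem{BBC00}
Anne Berry, Jean~Paul Bordat, and Olivier Cogis.
\newblock Generating all the minimal separators of a graph.
\newblock {\em Int. J. Found. Comput. Sci.}, 11(3):397--403, 2000.

\bibitem{open06}
Hans~L. Bodlaender, Leizhen Cai, Jianer Chen, Michael~R. Fellows, Jan~Arne Telle, and D\'aniel Marx.
\newblock Open problems in parameterized and exact computation -- {IWPEC} 2006.
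\newblock Technical report, Utrecht University, 2006.

\bibitem{BT01}
Vincent Bouchitt\'e and Ioan Todinca.
\newblock Treewidth and minimum fill-in: Grouping the minimal separators.
\newblock {\em SIAM J. Comput.}, 31(1):212--232, 2001.

\bibitem{BT02}
Vincent Bouchitt\'e and Ioan Todinca.
\newblock Listing all potential maximal cliques of a graph.
\newblock {\em Theor. Comput. Sci.}, 276(1--2):17--32, 2002.

\bibitem{BCLPR24}
Caroline Brosse, Alessio Conte, Vincent Limouzy, Giulia Punzi, and Davide Rucci.
\newblock Output-sensitive enumeration of potential maximal cliques in polynomial space.
\newblock arXiv:2402.18265, 2024.

\bibitem{FKTV08}
Fedor~V. Fomin, Dieter Kratsch, Ioan Todinca, and Yngve Villanger.
\newblock Exact algorithms for treewidth and minimum fill-in.
\newblock {\em SIAM J. Comput.}, 38(3):1058--1079, 2008.

\bibitem{FTV15}
Fedor~V. Fomin, Ioan Todinca, and Yngve Villanger.
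\newblock Large induced subgraphs via triangulations and {CMSO}.
\newblock {\em SIAM J. Comput.}, 44(1):54--87, 2015.

\bibitem{FV12}
Fedor~V. Fomin and Yngve Villanger.
\newblock Treewidth computation and extremal combinatorics.
\newblock {\em Combinatorica}, 32(3):289--308, 2012. arXiv:0803.1321.

\bibitem{GKTZ25}
Alexander Grigoriev, Yasuaki Kobayashi, Hisao Tamaki, and Tom~C. van~der Zanden.
\newblock A polynomial delay algorithm generating all potential maximal cliques in triconnected planar graphs.
\newblock In {\em IPEC 2025}, volume 358 of {\em LIPIcs}, pages 21:1--21:17, 2025. arXiv:2506.12635.

\bibitem{Kenig26}
Batya Kenig.
\newblock Enumerating small potential maximal cliques with fixed-parameter delay.
\newblock arXiv:2610.24856, 2026.

\bibitem{Uno03}
Takeaki Uno.
\newblock Two general methods to reduce delay and change of enumeration algorithms.
\newblock Technical Report NII-2003-004E, National Institute of Informatics, 2003.

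\end{thebibliography}

\end{document}
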